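\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Spectral asymptotics for periodic fourth order operators
via the exterior square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $V$ be a real periodic potential, integrable over a period. Badanin and
Korotyaev found the high energy asymptotics of the periodic and anti-periodic
eigenvalues and of the resonances of $d^4/dt^4+V$. We give a short proof of
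their theorem, including the band structure and the recovery statements.
The eigenvalues are related to the exterior square of the monodromy matrix
exactly as the resonances are related to the matrix itself. One first order
perturbation argument then gives both asymptotics, with the remainder
$O(n^{-3})$ in place of $O(n^{-3/2})$.
\end{abstract}

\section{Introduction and main results}

Let $\cL=d^4/dt^4+V$ be the self-adjoint operator in $L^2(\R)$ with a real
1-periodic potential $V$. Throughout the paper
\[
\|V\|=\int_0^1|V|\,dt<\infty,\qquad \int_0^1V\,dt=0,\qquad
\hat V_n=\int_0^1V(t)e^{-2\pi int}\,dt .
\]
The {\it monodromy matrix} $M(\lambda)$ carries the data $(y,y',y'',y''')$ of
a solution of
\begin{equation}\label{ode}
y''''+Vy=\lambda y
\end{equation}
from $t=0$ to $t=1$. It is entire in $\lambda$ and real on $\R$. Its
eigenvalues are the {\it multipliers}.

The high energy spectrum of $\cL$ and the branch points of its Lyapunov
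function were described by Badanin and Korotyaev \cite{BK1}. The obstacle is
that the solutions of \eqref{ode} grow at different exponential rates, so that
the error in the largest multiplier hides the others. In \cite{BK1} it is
overcome by constructing Birkhoff solutions in sectors of the spectral plane
and expanding the monodromy matrix in that basis to second order. The later
papers \cite{BK2,BK3,BK4} treat more general coefficients and also rely on
such solutions. Eigenvalue asymptotics have also been obtained with Riesz
projections by Molyboga \cite{Mo} and with the method of similar operators by
Polyakov \cite{Po}. These two papers concern the periodic and anti-periodic
problems, rather than the branch points.

We reprove the main theorems of \cite{BK1}, Theorems 1.1 and 1.2 there,
without Birkhoff solutions and without computing any second order term. From
spectral theory we need only the following classical facts (see \cite{Ge},
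\cite[XIII.7]{DS}, and \cite[XIII.16]{RS} for direct integrals).

\medskip\noindent
{\bf Theorem (Floquet--Lyapunov).} {\it
a) For each $\lambda\in\C$ the multipliers, counted with multiplicity, can be
listed as $\tau_1,\tau_1^{-1},\tau_2,\tau_2^{-1}$.

\noindent
b) A point $\lambda\in\C$ lies in $\sigma(\cL)$ iff some multiplier has modulus
one. The spectrum is absolutely continuous, and its multiplicity at almost
every $\lambda\in\R$ is $\sum_{|\tau|=1}\dim\ker(M(\lambda)-\tau)$.}

\medskip
These facts involve no asymptotics. Part a) holds because $M$ preserves the
symplectic form $u'''v-u''v'+u'v''-uv'''$. Part b) comes from writing $\cL$ as
the direct integral of the operators on $[0,1]$ with the conditions
$y^{(j)}(1)=e^{i\varphi}y^{(j)}(0)$, $0\le j\le3$. Their eigenspaces are
isomorphic to $\ker(M(\lambda)-e^{i\varphi})$. Their eigenvalues are analytic
in $\varphi$, and none is constant, since $M(\lambda)$ has only four
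eigenvalues.

Let $\wedge^2M$ be the exterior square of $M$, that is, the $6\times6$ matrix
of its $2\times2$ minors. Its eigenvalues are the pairwise products of the
multipliers:
\begin{equation}\label{wedge}
(\tau_1\tau_2)^{\pm1},\qquad(\tau_1/\tau_2)^{\pm1},\qquad 1,\qquad 1 .
\end{equation}
Put $\Delta_m=\frac12(\tau_m+\tau_m^{-1})$, $m=1,2$, and
\begin{gather}
T_1=\frac{\Tr M}4=\frac{\Delta_1+\Delta_2}2,\qquad
P=\frac{\Tr\wedge^2M-2}4=\Delta_1\Delta_2,\label{TP}\\
\rho=T_1^2-P=\frac{(\Delta_1-\Delta_2)^2}4,\qquad
D_\pm=P\mp2T_1+1=(\Delta_1\mp1)(\Delta_2\mp1).\label{rD}
\end{gather}
The functions $T_1,P,\rho,D_\pm$ are entire and real on $\R$, and
$4D_\pm=\det(M\mp I)$. A superscript $0$ refers to $V=0$. Thus, if
$z^4=\lambda$, then $\Delta_1^0=\cosh z$, $\Delta_2^0=\cos z$, and
\[
\rho^0=\tfrac14(\cosh z-\cos z)^2,\qquad D^0_\pm=(\cosh z\mp1)(\cos z\mp1).
\]

Zeros are always counted with multiplicity. The zeros of $D_+$ and $D_-$ are
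the periodic and the anti-periodic eigenvalues,
\[
\lambda_0^+\le\lambda_2^-\le\lambda_2^+\le\lambda_4^-\le\dots,\qquad
\lambda_1^-\le\lambda_1^+\le\lambda_3^-\le\lambda_3^+\le\dots
\]
The zeros of $\rho$ are the {\it resonances}. The largest real one is $r_0^-$.
The others form pairs $r_n^\pm$, $n\ge1$, real or complex conjugate, numbered
by decreasing real part, with $\Re r_n^-\le\Re r_n^+$ (see Lemma \ref{count}).

In the first theorem $z=\lambda^{1/4}$, $\arg z\in(-\frac\pi4,\frac\pi4]$, and
\[
\cD=\{\lambda:\ |z-\pi n|>\tfrac\pi4,\ \ |z-(1\pm i)\pi n|>\tfrac\pi4
\ \text{ for all } n\ge0\}.
\]

\begin{theorem}\label{T1}
The Lyapunov function $\Delta=T_1+\sqrt\rho$ is analytic on the two-sheeted
Riemann surface of $\sqrt\rho$, and its branches are $\Delta_1,\Delta_2$.

\noindent
i) With a suitable labelling of the multipliers, as $\lambda\to\infty$ in
$\cD$,
\begin{gather}
\Delta_1=\cosh z\,\bigl(1+O(|z|^{-6})\bigr),\qquad
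\Delta_2=\cos z+O(|z|^{-6}e^{|\Im z|}),\label{aD}\\
\tau_1=e^{z+O(|z|^{-6})},\qquad \tau_2=e^{iz+O(|z|^{-6})}.\label{at}
\end{gather}
ii) The spectrum is the set where at least one of $\Delta_1,\Delta_2$ lies in
$[-1,1]$, and $\rho\ge0$ on it.

\noindent
iii) The multiplicity on an interval $S$ is $4$ iff, outside a locally finite
subset of $S$, both branches lie in $(-1,1)$.

\noindent
iv) It is $2$ iff, outside such a subset, one branch lies in $(-1,1)$ and the
other in $\R\setminus[-1,1]$.

\noindent
v) If a branch is real analytic on an open interval and takes values in
$(-1,1)$, then its derivative has no zeros there.

\noindent
vi) Every gap above $\inf\sigma(\cL)$ is bounded. Each of its endpoints is a
periodic or anti-periodic eigenvalue, or a real resonance at which $\Delta$
branches.
\end{theorem}

The central result is the following one.

\begin{theorem}\label{T2}
i) For all large $n$ we have $\lambda_n^-\le\lambda_n^+<\lambda_{n+1}^-$, the
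interval $[\lambda_n^+,\lambda_{n+1}^-]$ is a spectral band of multiplicity
$2$, and $(\lambda_n^-,\lambda_n^+)$ is a gap, possibly empty. As
$n\to\infty$,
\begin{align}
\lambda_n^\pm&=(\pi n)^4\pm|\hat V_n|+O(n^{-3}),\label{al}\\
r_n^\pm&=-4(\pi n)^4\pm\sqrt2\,|\hat V_n|+O(n^{-3}).\label{ar}
\end{align}
ii) The periodic and anti-periodic spectra together determine the resonances
and $\sigma(\cL)$.

\noindent
iii) Either of these two spectra, together with the resonances, determines the
other.
\end{theorem}

\noindent{\bf Remark.}
i) In \cite{BK1} the remainders in \eqref{al}, \eqref{ar} are $O(n^{-3/2})$.

\noindent
ii) The second formula in \eqref{aD} is written in \cite{BK1} as
$\Delta_2=\cos z\,(1+O(|z|^{-6}))$. The two forms are equivalent at a fixed
distance from the zeros of $\cos z$. At these zeros the relative form is false
in general, see the end of Section 4.

\noindent
iii) The results of \cite{BK1} on small potentials and on the periodic
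$\delta$-potential are separate from these theorems and are not treated here.

\medskip
Passing to wedge products of solutions, in order to keep Volterra equations
when growth rates differ, is a known device. It appears in the compound matrix
method of Ng and Reid \cite{NR} and in the fundamental tensors of Beals, Deift
and Tomei \cite{BDT}, see also \cite{Ig}. The function $\Tr\wedge^2M$ already
occurs in \cite{BK1}, as $2T$, where it is estimated through the Birkhoff
solutions. We also follow \cite{BK1} in counting zeros by Rouch\'e's theorem,
in finding $\Delta_2$ as $P/\Delta_1$, and in the recovery argument. What we
add is the reduction of \eqref{al} and \eqref{ar} to one problem,
\eqref{sys}--\eqref{fs}, and its solution by a first order computation at the
single point $k=\pi n$.

In Section 2 we make this reduction and estimate the fundamental matrices.
In Section 3 we count and locate the zeros. The theorems are proved in
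Section 4.

\section{Fundamental matrices}

Let $z\ne0$ be any fourth root of $\lambda$, and let
$(\omega_1,\omega_2,\omega_3,\omega_4)=(1,-i,i,-1)$. In the usual diagonalizing
coordinates $u_j=\frac14\sum_{m=0}^3(\omega_jz)^{-m}y^{(m)}$ we have
$y=\sum_ju_j$, and \eqref{ode} becomes
\begin{equation}\label{u}
u_j'=z\omega_ju_j-\frac{V}{4z^3}\,\omega_j\sum_{m=1}^4u_m .
\end{equation}
If $u,v$ solve \eqref{u}, then by the product rule the minors
$p_{jl}=u_jv_l-u_lv_j$ solve
\begin{equation}\label{p}
p_{jl}'=z(\omega_j+\omega_l)p_{jl}
-\frac{V}{4z^3}\sum_{m=1}^4(\omega_jp_{ml}+\omega_lp_{jm}).
\end{equation}
We treat two cases together.

\smallskip\noindent
{\it Case I.} Take the system \eqref{u} and put $z=(1+i)k$. Set
\[
\lambda=-4k^4,\qquad f(k)=\rho(\lambda),\qquad b=\tfrac{1+i}{16}.
\]
{\it Case II.} Take the system \eqref{p} for
$(p_{13},p_{12},p_{34},p_{24},p_{14},p_{23})$ and put $z=k$. Set
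\[
\lambda=k^4,\qquad f(k)=D_+(\lambda)D_-(\lambda),\qquad b=-\tfrac i4 .
\]
In both cases the fundamental matrix satisfies
\begin{equation}\label{sys}
Y'=(kA+k^{-3}VB)Y,\qquad Y(0)=I,
\end{equation}
where $A,B$ are constant matrices and
\begin{equation}\label{AB}
A=\diag(1+i,\,1-i,\,-1+i,\,-1-i,\,0,\,0),\qquad B_{12}=b,\qquad B_{21}=\bar b .
\end{equation}
The two zeros in $A$ are omitted in Case I. Indeed, $B_{jl}=A_{jj}/16$ in
Case I, while $B_{12}=-\omega_3/4$ and $B_{21}=-\omega_2/4$ in Case II. The
other entries of $B$ will play no role.

The matrix $X(k)=Y(1)$ is similar to $M$ in Case I and to $\wedge^2M$ in
Case II. Put $(s_1,s_2)=(\tau_1,\tau_2)$ in Case I and
$(s_1,s_2)=(\tau_1\tau_2,\tau_1/\tau_2)$ in Case II. Apart from the two ones in
\eqref{wedge}, the eigenvalues of $X(k)$ are $s_1^{\pm1},s_2^{\pm1}$, and in
both cases
\begin{equation}\label{fs}
f(k)=\tfrac1{16}\bigl(s_1+s_1^{-1}-s_2-s_2^{-1}\bigr)^2 .
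\end{equation}
In Case I this is \eqref{rD}. In Case II the bracket equals
$(\tau_1-\tau_1^{-1})(\tau_2-\tau_2^{-1})$, whose square is
$16(\Delta_1^2-1)(\Delta_2^2-1)=16D_+D_-$.

Below $|\cdot|$ also denotes the operator norm of a matrix, and constants
depend only on $\|V\|$. Put
\[
\kappa=|\Re k|+|\Im k|,\qquad \xi=|\Re z|,\qquad \eta=|\Im z| .
\]
Then $\kappa=\max(\xi,\eta)$ in Case I and $\kappa=\xi+\eta$ in Case II.

\begin{lemma}\label{iter}
For $|k|\ge1$ we have
\begin{equation}\label{X}
X(k)=e^{kA}+\frac1{k^3}\int_0^1e^{(1-t)kA}Be^{tkA}V(t)\,dt
+O(|k|^{-6}e^\kappa),
\end{equation}
where the integral is $O(e^\kappa)$ and has zero diagonal. Moreover, as
$|z|\to\infty$,
\begin{gather}
T_1=T_1^0+O(|z|^{-6}e^{\max(\xi,\eta)}),\qquad
P=P^0+O(|z|^{-6}e^{\xi+\eta}),\label{eT}\\
\rho=\rho^0+O(|z|^{-6}e^{2\max(\xi,\eta)}),\qquad
D_\pm=D_\pm^0+O(|z|^{-6}e^{\xi+\eta}),\label{eD}\\
f(k)=-\sinh^2k\,\sin^2k+O(|k|^{-6}e^{2\kappa}).\label{ef}
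\end{gather}
\end{lemma}

\begin{proof}
Iterate the equation $Y(t)=e^{tkA}+k^{-3}\int_0^te^{(t-s)kA}BV(s)Y(s)\,ds$.
Since $|e^{tkA}|=e^{t\kappa}$ for $t\ge0$, the term of order $m$ at $t=1$ has
norm at most $e^\kappa(|B|\,\|V\|\,|k|^{-3})^m/m!$. This gives \eqref{X} and the
bound for the integral. The diagonal entries of the integral are
$e^{kA_{jj}}B_{jj}\int_0^1V\,dt=0$. Hence
$\Tr X=\Tr e^{kA}+O(|k|^{-6}e^\kappa)$, and the two cases of this estimate are
\eqref{eT}. Substitution into \eqref{rD} gives \eqref{eD}, and therefore
$f=f^0+O(|k|^{-6}e^{2\kappa})$. Finally, \eqref{fs} with
$s_{1,2}=e^{(1\pm i)k}$ gives $f^0=-\sinh^2k\,\sin^2k$.
\end{proof}

\section{Asymptotics of the zeros}

We use the elementary bound
\begin{equation}\label{sin}
|\sin k|\ge c_\delta\,e^{|\Im k|}\quad\text{if}\quad
\dist(k,\pi\Z)\ge\delta>0,
\end{equation}
where $c_\delta>0$. Let $K=\{k:\dist(k,\pi\Z\cup i\pi\Z)\ge1\}$.

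\begin{lemma}\label{count}
i) Each of the functions $F(\mu)=D_+(\mu),\ D_-(\mu),\ \rho(-4\mu)$ satisfies
\begin{equation}\label{rel}
F(k^4)=F^0(k^4)\bigl(1+O(|k|^{-6})\bigr),\qquad k\to\infty,\quad k\in K.
\end{equation}
ii) For large $n$ the function $f$ has exactly two zeros in the disc
$|k-\pi n|<1$. The corresponding values of $\lambda$ are $r_n^\pm$ in Case I
and $\lambda_n^\pm$ in Case II.
\end{lemma}

\begin{proof}
i) By \eqref{sin}, $|f^0|\ge ce^{2\kappa}$ on $K$ for some $c>0$. Since
$|D^0_\mp(k^4)|\le4e^\kappa$, we also get $|D^0_\pm(k^4)|\ge ce^\kappa/4$ on
$K$. Now \eqref{eD} gives \eqref{rel}.

ii) The circles $|k|=\pi(n+\frac12)$ and $|k-\pi n|=1$ lie in $K$. Apply
Rouch\'e's theorem on their images under $\mu=k^4$. For all large $n$, the
functions $F$ and $F^0$ have equally many zeros in the disc
$|\mu|<\pi^4(n+\frac12)^4$, and also in $U_n=\{k^4:|k-\pi n|<1\}$.

The nonzero zeros of $F^0$ are double and lie at $(\pi n)^4$, where $n\ge1$ is
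even for $D_+$, odd for $D_-$, and arbitrary for $\rho$. For $D_+$ and $\rho$
there is also a simple zero at the origin. Hence all large zeros of $F$ lie in
the sets $U_n$. The zeros of $\rho$ in a large disc as above are odd in number
and symmetric about $\R$, so one is real and the rest can be paired. For large
$n$,
\[
\pi^4(n-\tfrac12)^4<\Re\mu<\pi^4(n+\tfrac12)^4,\qquad \mu\in U_n .
\]
Thus the numbering by real parts gives the index $n$ to the zeros in $U_n$,
just as it does for $V=0$.
\end{proof}

To locate these zeros we need only the value of $f$ at the centre of the disc.
Put
\[
\theta_n=\frac{|b\hat V_n|}{(\pi n)^3}.
\]

\begin{lemma}\label{centre}
We have $f(\pi n)=\gamma_n^2\sinh^2\pi n$, where $\gamma_n=\theta_n+O(n^{-6})$.
\end{lemma}

\begin{proof}
At $k=\pi n$ the first two diagonal entries of $e^{kA}$ both equal
$(-1)^ne^{\pi n}$, and the others have modulus at most one. Separate the first
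two coordinates from the rest. Then \eqref{AB} and \eqref{X} give
\[
W=(-1)^ne^{-\pi n}X(\pi n)=
\begin{pmatrix}I+H+O(n^{-6})&E\\O(n^{-3})&O(n^{-3})\end{pmatrix},\qquad
H=\frac1{(\pi n)^3}
\begin{pmatrix}0&b\hat V_n\\ \overline{b\hat V_n}&0\end{pmatrix},
\]
where $E=O(n^{-3})$. One conjugation makes the upper right block negligible:
\[
\begin{pmatrix}I&E\\0&I\end{pmatrix}W\begin{pmatrix}I&-E\\0&I\end{pmatrix}
=\begin{pmatrix}I+H+O(n^{-6})&O(n^{-6})\\O(n^{-3})&O(n^{-3})\end{pmatrix}.
\]
The matrix $H$ is Hermitian with eigenvalues $\pm\theta_n$. Diagonalize it by a
unitary change of the first two coordinates, which preserves all the bounds.

Recall Gershgorin's theorem \cite[Theorem 6.1.1]{HJ}. Attach to each row the
disc centred at its diagonal entry whose radius is the sum of the moduli of its
other entries. Then each component of the union of the discs contains as many
eigenvalues as discs. Here the first two discs lie within $O(n^{-6})$ of
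$1\pm\theta_n$, and the others within $O(n^{-3})$ of $0$. Whether or not the
first two meet, $X(\pi n)$ has two eigenvalues
\[
s_\pm=(-1)^ne^{\pi n}\bigl(1\pm\theta_n+O(n^{-6})\bigr).
\]
For large $n$ both have modulus greater than one, so they are $s_1,s_2$ up to
order and inversion. By \eqref{fs},
\[
f(\pi n)=\tfrac1{16}\bigl(s_+-s_-+O(1)\bigr)^2
=\bigl(\theta_n+O(n^{-6})\bigr)^2\sinh^2\pi n .\qedhere
\]
\end{proof}

\begin{lemma}\label{zeros}
The two zeros of $f$ in the disc $|k-\pi n|<1$ are
$\pi n\pm\theta_n+O(n^{-6})$.
\end{lemma}

\begin{proof}
In the disc $|w|\le1$ the function
\[
g(w)=-\frac{w^2}{\sin^2w}\cdot\frac{f(\pi n+w)}{\sinh^2(\pi n+w)}
\]
is analytic and has the same zeros as $f(\pi n+w)$. By \eqref{ef},
$|g(w)-w^2|\le\varepsilon$ there, where $\varepsilon=Cn^{-6}$ and $C>0$. By
Lemma \ref{centre}, $g(0)=-\gamma_n^2$. The Schwarz lemma therefore gives
\[
|g(w)-(w^2-\gamma_n^2)|\le2\varepsilon|w| .
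\]
Let $G$ be the union of the two discs $|w\mp\gamma_n|<3\varepsilon$. For large
$n$ its closure lies in $|w|<1$. On $\partial G$ both numbers
$|w\pm\gamma_n|$ are at least $3\varepsilon$, and the larger one is at least
$|w|$. Hence $|w^2-\gamma_n^2|>2\varepsilon|w|$ on $\partial G$. By Rouch\'e's
theorem, $g$ has one zero in each disc if the discs are disjoint, and two zeros
in $G$ otherwise. In either case the zeros are $\pm\gamma_n+O(\varepsilon)$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By \eqref{TP} and \eqref{rD}, the numbers $\Delta_1,\Delta_2$ are
$T_1\pm\sqrt\rho$. The count in Lemma \ref{count} shows that $\rho$ has a zero
of odd order, so $\sqrt\rho$ is indeed two-valued.

i) Here $\xi\ge\eta$. For $\lambda\in\cD$ the point $k=z/(1+i)$ stays at a fixed
distance from $\pi\Z\cup i\pi\Z$. So $|\rho^0|\ge ce^{2\xi}$ by \eqref{sin}, and
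$\rho=\rho^0(1+O(|z|^{-6}))$ by \eqref{eD}. Choose
$\sqrt\rho=\frac12(\cosh z-\cos z)(1+O(|z|^{-6}))$. Then \eqref{eT} gives
\eqref{aD}, first for $\Delta_1=T_1+\sqrt\rho$ and then for
$\Delta_2=P/\Delta_1$.

Put $\zeta=z$ for $m=1$ and $\zeta=iz$ for $m=2$. Then
$\Delta_m=\cosh\zeta+O(|z|^{-6}e^{|\Re\zeta|})$ and
$|\sinh\zeta|\ge ce^{|\Re\zeta|}$. Hence
$\Delta_m^2-1=\sinh^2\zeta\,(1+O(|z|^{-6}))$ and
\[
\tau_m^{\pm1}=\Delta_m\pm\sqrt{\Delta_m^2-1}
=e^{\pm\zeta}+O(|z|^{-6}e^{|\Re\zeta|}).
\]
For the sign with $\pm\Re\zeta\ge0$ the relative error is $O(|z|^{-6})$. The
other root is the reciprocal of this one, and \eqref{at} follows.

ii) We have $|\tau_m|=1$ iff $\Delta_m\in[-1,1]$, so the Floquet--Lyapunov
theorem applies. At such a point $\lambda$ is real and
$\rho=(\Delta_m-T_1)^2\ge0$.

iii), iv) The zeros of $\rho D_+D_-$ form a locally finite set. Consider a real
interval free of them. Either $\rho<0$ on it and both branches are non-real, or
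$\rho>0$ and both are real, continuous and different from $\pm1$. So the number
$\nu$ of branches in $(-1,1)$ is constant on it. The four multipliers are
distinct, so the multiplicity of the spectrum is $2\nu$.

v) Suppose that $\Delta_m'(\lambda_0)=0$. The analytic continuation of
$\Delta_m$ to a complex neighbourhood of $\lambda_0$ is still a root of
$\Delta^2-2T_1\Delta+P=0$. Since $\lambda_0$ is a critical point, it takes
values in $(-1,1)$ at some non-real points. These points would belong to
$\sigma(\cL)\subset\R$, which is impossible.

vi) The gaps are bounded because $\cL$ is unbounded above. Let $\lambda_0$ be an
endpoint of a gap with $D_+(\lambda_0)D_-(\lambda_0)\ne0$. Then
$\Delta_m(\lambda_0)\in(-1,1)$ for some $m$. If $\rho\ge0$ near $\lambda_0$,
then $\lambda_0$ is interior to the spectrum by continuity, a contradiction. So
$\rho<0$ on one side of $\lambda_0$. But $\rho\ge0$ on the spectrum, which has no
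isolated points. Hence $\rho$ changes sign at $\lambda_0$, and $\Delta$
branches there.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
i) The zeros in Lemma \ref{zeros} satisfy
\[
k^4=(\pi n)^4\pm4|b\hat V_n|+O(n^{-3}).
\]
In Case II we have $\lambda=k^4$ and $4|b|=1$. In Case I we have
$\lambda=-4k^4$ and $16|b|=\sqrt2$. By Lemma \ref{count} this gives \eqref{al}
and \eqref{ar}, up to the order within each pair. This order can differ from
the order by real parts only when $|\hat V_n|=O(n^{-3})$, and then it does not
affect the formulas.

For large positive $\lambda$, estimates \eqref{eT} and \eqref{eD} give $T_1>1$
and $\rho>0$. Thus $\Delta_1=T_1+\sqrt\rho>1$, the number $\Delta_2$ is real, and
$D_+D_-$ has the sign of $\Delta_2^2-1$. By \eqref{ef}, $D_+D_-<0$ at the points
$\pi^4(n\pm\frac12)^4$ for large $n$. Its zeros between these two points are
exactly $\lambda_n^\pm$. Therefore $|\Delta_2|>1$ on
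$(\lambda_n^-,\lambda_n^+)$ and $|\Delta_2|<1$ on the non-empty interval
$(\lambda_n^+,\lambda_{n+1}^-)$. The claims about bands and gaps now follow from
Theorem \ref{T1} ii), iv).

ii) By \eqref{eD}, each function $F$ of Lemma \ref{count} is entire of order at
most $\frac14$. By Hadamard's factorization theorem its zeros determine it up
to a constant factor. This factor is fixed by \eqref{rel} along the ray
$\arg k=\frac\pi4$. So the two spectra determine $D_\pm$, and by \eqref{rD}
they determine
\[
T_1=\tfrac14(D_--D_+),\qquad \rho=(T_1-1)^2-D_+ .
\]
This gives the resonances and the function $\Delta$, and hence $\sigma(\cL)$.

iii) In the same way the data determine $\rho$ and one of $D_\pm$. They
therefore determine $(T_1\mp1)^2=\rho+D_\pm$, and so the entire function
$T_1\mp1$ up to a sign. The sign is fixed by $T_1(\lambda)\to+\infty$ as
$\lambda\to+\infty$. The other spectrum consists of the zeros of
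$D_\mp=D_\pm\pm4T_1$.
\end{proof}

\noindent{\bf Remark.}
The following example justifies Remark ii) of Section 1. Let $V=2\cos2\pi t$ and
$z=\pi(n+\frac12)$ with $n$ large. The relative form of \eqref{aD} would give
$\Delta_2(z^4)=0$. Then \eqref{ode} would have a solution
$\sum_mc_me^{i(z+2\pi m)t}\not\equiv0$ with bounded coefficients satisfying
\[
d_mc_m+c_{m-1}+c_{m+1}=0,\qquad d_m=(z+2\pi m)^4-z^4 .
\]
Since $|d_m|\ge\pi z^3$ for $m\ne0$, we may normalize $c_0=1$. We obtain in turn
$c_m=O(z^{-3})$ for $m\ne0$, $c_{\pm2}=O(z^{-6})$, and
$c_{\pm1}=-1/d_{\pm1}+O(z^{-9})$. The equation with $m=0$ then reads
$0=c_1+c_{-1}=\frac34z^{-4}+O(z^{-6})$, which is false.

\end{document}
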